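\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\def\E{\mathbb E}\def\P{\mathbb P}\def\C{\mathbb C}\def\1{\mathbf 1}
\def\sL{\mathsf L}\def\sR{\mathsf R}\def\sA{\mathsf A}\def\sB{\mathsf B}
\def\sa{\mathsf a}\def\sbb{\mathsf b}\def\cN{\mathcal N}\def\cM{\mathcal M}
\def\eps{\varepsilon}\def\ph{\varphi}

\begin{document}

\title{Linear Growth of Entanglement in Random Circuits\\ with Non-Abelian Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a chain of $q$-level spins driven by a brickwork circuit of independent
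Haar-random gates that commute with the global action of $SU(q)$. For $q=2$ these are
Heisenberg exchange gates with uniform random angles. We prove that, from the N\'eel state
and more generally from any non-polarised state, the von Neumann entanglement entropy
grows linearly in time, and that matrix product approximations need exponentially large
bond dimension. The result holds for every $q\ge2$. The proof combines a second-order form
of strong subadditivity with a multiscale renormalisation in which the R\'enyi index
decreases to $1$.

\medskip\noindent{\it MSC} 2020. Primary 81P42, 82C10; Secondary 60K35, 82C28.
\end{abstract}

\section{Introduction and main results}

{\bf Background.}
Random circuits are a basic model for the production of entanglement by local quantum
dynamics \cite{NRVH}. When the gates are Haar distributed on the full unitary group, the
mean purity of a half-chain can be computed and decays exponentially \cite{vK,NVH}. The
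von Neumann entropy dominates the second R\'enyi entropy, and so it grows linearly.

This argument breaks down in the presence of a continuous symmetry. Circuits with a
conserved charge were introduced in \cite{KVH,RPK18}. Rakovszky, Pollmann and von
Keyserlingk \cite{RPK19} predicted that, for qubits, every R\'enyi entropy of index
$\alpha>1$ grows like $\sqrt t$, while the von Neumann entropy remains linear. Huang
\cite{Hu} proved the upper bound $O(\sqrt{t\log t})$ for $\alpha>1$ (see also
\cite{ZL,Zn}). The slowdown is caused by fully polarised regions, in which the gates do
nothing. A region of width $\sqrt t$ costs only $e^{-O(\sqrt t)}$ and survives until time
$t$. Such regions dominate every fixed moment of the reduced density matrix, so these
moments cannot detect linear growth.

Non-Abelian symmetries are harder still. The $SU(2)$-invariant circuit \cite{Maj} has no
random on-site phases to decohere the spin histories, and its replica models are less
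tractable than those for $U(1)$. Lastres and Moudgalya \cite{LM} recently gave a
variational account of the sub-ballistic R\'enyi growth in noisy models with
$SU(2)$ symmetry, leaving the von Neumann entropy aside. We know of no earlier proof of
linear growth for the $SU(2)$-invariant circuit. The purpose of this paper is to give one,
for all the groups $SU(q)$.

\medskip\noindent{\bf Model.}
Fix $q\ge2$ and attach a copy of $\C^q$ to each site of $\{-N+1,\dots,N\}$. The
\emph{cut} $x$ separates the sites $\le x$ from the sites $>x$. Layer $s$ of the circuit
applies a gate to the sites $x,x+1$ for every $x\equiv s \pmod 2$; we then say that the
cut $x$ \emph{carries a gate} in layer $s$. The gates are independent with law $\nu$. Let
$U_{s,t}$ be the product of the layers $s+1,\dots,t$, and put $U_t=U_{0,t}$.

Let $F$ be the swap on $\C^q\otimes\C^q$. Up to a phase, the gates that commute with
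$u\otimes u$ for all $u\in SU(q)$ are the \emph{partial swaps} $e^{i\vartheta F}$. The
\emph{$SU(q)$-invariant circuit} is the one in which $\nu$ is the Haar measure on this
group of gates. We use only the following properties of a gate $g$ with law $\nu$.
\begin{itemize}
\item[(G1)] $Fg$ has the same law as $g$.
\item[(G2)] Every partial swap lies in the support of $\nu$.
\item[(G3)] There is a positive, unital, trace-preserving linear map $\Psi$ on $q\times q$
matrices such that
$\E[g^*(A\otimes B)g]=\frac12[\Psi(A)\otimes\Psi(B)+\Psi(B)\otimes\Psi(A)]$.
\end{itemize}

For a vector $\ph$, let $\rho_x(\ph)$ be the partial trace of $|\ph\rangle\langle\ph|$
over the sites $>x$, and put
\begin{equation}
Z^\theta_x(\ph)=\Tr\rho_x(\ph)^{1+\theta}.
\end{equation}
The initial state $\psi_0$ is a unit vector, possibly random but independent of the
gates, and $\psi_t=U_t\psi_0$. We write
$S_\alpha(t)=(1-\alpha)^{-1}\log\Tr\rho_0(\psi_t)^\alpha$ for the R\'enyi entropies of the
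left half of the chain, $S_1(t)$ being the von Neumann entropy.

A state $\omega^{\otimes2N}$ is an eigenvector of every partial swap, so some hypothesis
on $\psi_0$ is needed. For an interval $I$ and a unit vector $\omega\in\C^q$, let
$\cN_I(\omega)=\sum_{x\in I}|\omega\rangle\langle\omega|_x$.

\begin{definition}\label{d:np}
Let $\beta\in(0,1)$ and $K<\infty$. We call $\psi_0$ $(\beta,K)$-non-polarised when, for
all $I$ and $\omega$,
\begin{equation}
\E\,\big\|\1\{\cN_I(\omega)>\beta|I|\}\,\psi_0\big\|^2\le Ke^{-|I|/K}.
\end{equation}
\end{definition}

\noindent By Hoeffding's inequality this holds, with $\beta,K$ independent of $N$, for
every periodic product state containing two non-parallel vectors, such as the N\'eel
state, and for i.i.d.\ product states whose mean one-site density matrix is not pure. It
also holds for a product of nearest-neighbour singlets.

\begin{theorem}\label{t:main}
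Consider the $SU(q)$-invariant circuit, or any circuit satisfying {\rm(G1)--(G3)}. For
all $\beta\in(0,1)$ and $K<\infty$ there are $v,c>0$ and $t_0$ with the following
property. If $t\ge t_0$, $N\ge3t$ and $\psi_0$ is $(\beta,K)$-non-polarised, then with
probability at least $1-\exp(-ct^{1/10})$:

\smallskip\noindent
(a) $S_1(t)\ge vt$.

\smallskip\noindent
(b) More generally, $S_\alpha(t)\ge vt$ for all $0\le\alpha\le1+t^{-9/10}$.

\smallskip\noindent
(c) Every unit vector $\chi$ with Schmidt rank at most $e^{vt}$ at the cut $0$ satisfies
$|\langle\chi,\psi_t\rangle|\le\exp(-ct^{1/10})$.
\end{theorem}

We split the proof into two theorems, linked by a finite-size condition. Let $Q_I(\beta)$
be the projection onto those isotypic components of the action of $U(q)$ on the sites of
$I$ on which $\cN_I(\omega)\le\beta|I|$ for all $\omega$. For $q=2$ this says that the
total spin of $I$ is at most $(\beta-\frac12)|I|$. Let $\Pi(\ell,\beta;x,r)$ be the
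product of the $Q_I(\beta)$ over the intervals $I=(j\ell,(j+1)\ell]$ that meet
$[x-r,x+r]$.

\begin{definition}\label{d:G}
The growth condition $\mathcal G(L,\theta,\beta,\gamma)$ holds when, for all $N$, all $x$
at distance at least $3L$ from the ends of the chain, all $s$ and all vectors $\ph$,
\begin{equation}
\E\,Z^\theta_x\big(U_{s,s+L}\,\Pi(\lfloor L^{1/5}\rfloor,\beta;x,2L)\,\ph\big)
\le e^{-\gamma L^{1/10}}\max_{|y-x|\le L}Z_y^\theta(\ph).
\end{equation}
\end{definition}

The first theorem says that it is enough to check this condition at one scale.

\begin{theorem}\label{t:renorm}
Assume {\rm(G1)} and {\rm(G3)}, and let $0<\beta<\beta_0<1$ and $\gamma_0\in(0,1]$. There
is an $L_\star$ such that, if $\mathcal G(L_0,L_0^{-9/20},\beta_0,\gamma_0)$ holds for
some $L_0\ge L_\star$, then the conclusion of Theorem~\ref{t:main} holds for this $\beta$
and all $K$.
\end{theorem}

The second provides such a scale.

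\begin{theorem}\label{t:trigger}
Assume {\rm(G1)--(G3)}. For every $\beta_0\in(0,1)$ there is a $\gamma_0\in(0,1]$ such
that $\mathcal G(L,L^{-9/20},\beta_0,\gamma_0)$ holds for all large $L$.
\end{theorem}

\begin{remark}\label{r:haar}
Let $\mathfrak A$ be a unital $*$-algebra of $q\times q$ matrices, and let $\nu$ be the
Haar measure on the gates that commute with $u\otimes u$ for all unitaries
$u\in\mathfrak A$. This group contains $F$ and the partial swaps, which gives
{\rm(G1)--(G2)}. Averaging over it is the orthogonal projection onto the span of the
$u\otimes u$, which is the swap-invariant part of $\mathfrak A\otimes\mathfrak A$. Hence
{\rm(G3)} holds, with $\Psi$ the orthogonal projection onto $\mathfrak A$. The full matrix
algebra gives the $SU(q)$-invariant circuit. Block-diagonal algebras give the symmetry
groups $U(q_1)\times\dots\times U(q_r)$, which include charge-conserving qubit circuits.
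\end{remark}

Theorems~\ref{t:renorm}--\ref{t:trigger} and Remark~\ref{r:haar} together prove
Theorem~\ref{t:main}. The idea is as follows. For small $\theta$, the mean of
$Z^\theta_x$ solves a discrete heat equation with a sink. If the entanglement profile is
steep, then the sink is of order $\theta^2$ on average. If it is flat, then partial swaps
make the sink of order $\theta$, unless the state is locally polarised. This gives
Theorem~\ref{t:trigger}. At later times, polarised regions would dominate $Z^\theta_x$. We
prevent this by lowering $\theta$ from each scale to the next, so that these regions
always cost more than they gain. The speed lost in doing so is summable over the scales.

\medskip\noindent{\bf Comments.}

\noindent{\bf 1.} The linear order is optimal, since a gate across the cut raises $S_1$ by
at most $2\log q$. Our $v$ is very small, and we do not prove that $S_1(t)/t$ converges.

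\smallskip\noindent{\bf 2.} The range of $\alpha$ in (b) has to shrink with $t$. Huang's
bound \cite{Hu} concerns qubit circuits with a diffusing conserved charge, started from a
random product state in the $\sigma^x$-basis, and such a state is non-polarised. We have
not optimised the exponent $9/10$.

\smallskip\noindent{\bf 3.} We do not treat higher-spin representations of $SU(2)$,
continuous-time noise, or higher dimensions. The last restriction enters in
Lemma~\ref{l:interp}, which needs the cuts to be nested.

\smallskip\noindent{\bf 4.} Several ingredients come from elsewhere. Renormalisation with
a small change of density at each scale is a technique for conservative particle systems
\cite{KS,HHSST}; the summable losses of speed and the use of pavings in
Section~\ref{s:renorm} are as in \cite{HHSST}. The simultaneous smoothing of nested cuts
goes back to Drescher and Fawzi \cite{DF}. Lemma~\ref{l:two} rests on the operator
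inequality of Lin, Kim and Hsieh \cite{LKH}, combined with harmonic measure on a strip as
in \cite{JRSWW}. Appendix~\ref{s:flat} uses Marin's theorem \cite{Ma} and a second-moment
computation of decoupling type \cite{DBWR}.

\medskip\noindent{\bf Organization of the paper.}
Section~\ref{s:prelim} contains norm estimates and the two-site inequality.
Theorem~\ref{t:renorm} is proved in Section~\ref{s:renorm} and Theorem~\ref{t:trigger} in
Section~\ref{s:trigger}. Two lemmas that do not involve the dynamics are proved in
Appendices~\ref{s:two}--\ref{s:flat}.

\section{Preliminaries}\label{s:prelim}

We first relate $Z^\theta$ to Schatten norms (Section~\ref{ss:norms}) and to tilted
vectors (Section~\ref{ss:tilt}). We then derive the heat equation (Section~\ref{ss:heat})
and recall what we need from Schur--Weyl duality (Section~\ref{ss:SW}).

The constants $c,C>0$ depend only on $q$ unless we say otherwise, and may change from line
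to line. Vectors need not be normalised. Always $0<\theta\le\theta_\star$, for a small
constant $\theta_\star$, and $p=2+2\theta$. We drop the superscript $\theta$ when it is
fixed. All regions considered stay away from the ends of the chain. The parity of the
starting time plays no role, so we take that time to be $0$.

\subsection{Schatten norms}\label{ss:norms}

For a set $\sA$ of sites, $\rho_\sA(\ph)$ is the reduced operator of $\ph$ on $\sA$ and
$Z_\sA=\Tr\rho_\sA^{1+\theta}=Z_{\sA^c}$. Viewing $\ph$ as a matrix with rows indexed by
$\sA$ and columns by $\sA^c$, we have $Z_\sA(\ph)=\|\ph\|_p^p$, while $\|\ph\|_2$ is the
Hilbert space norm $\|\ph\|$. In particular
\begin{equation}\label{e:triangle}
Z_\sA(\ph+\chi)\le8Z_\sA(\ph)+8Z_\sA(\chi).
\end{equation}

\begin{lemma}\label{l:norms}
Fix $\sA$.

\noindent(i) If a random operator $T$ satisfies $\E\|T\ph\|^2\le\kappa\|\ph\|^2$ and
$\|T\ph\|_\infty\le e^h\|\ph\|_\infty$ for all $\ph$, then
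$\E Z_\sA(T\ph)\le\kappa e^{2\theta h}Z_\sA(\ph)$.

\noindent(ii) A contraction acting on $\sA$, or on $\sA^c$, does not increase any Schatten
norm. A contraction acting on $w$ sites multiplies $\|\cdot\|_\infty$ by at most $q^{2w}$.
A unitary $W$ on $w$ sites satisfies
$Z_\sA(W\ph)\le(1+q^{2w}\|W-1\|)^{2\theta}Z_\sA(\ph)$.

\noindent(iii) Adding a site to $\sA$ changes $Z_\sA$ by a factor in
$[q^{-\theta},q^\theta]$.
\end{lemma}

\begin{proof}
Part (i) is the Riesz--Thorin theorem for Schatten classes, between the exponents $2$ and
$\infty$. A contraction on $w$ sites is a sum of at most $q^{2w}$ tensor products of
contractions, and (ii) follows from this and (i). Moving one site changes
$\|\cdot\|_\infty$ by at most a factor $\sqrt q$, so the same interpolation gives (iii).
\end{proof}

At most one gate per layer, and at most one factor of $\Pi=\Pi(\ell,\beta;y,r)$, straddles
a given cut. Therefore, for every realisation of the gates,
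\begin{equation}\label{e:crude}
e^{-C\theta\sigma}Z_x(\ph)\le Z_x(U_\sigma\ph)\le e^{C\theta\sigma}Z_x(\ph),
\qquad Z_x(\Pi\ph)\le e^{C\theta\ell}Z_x(\ph).
\end{equation}

\subsection{Tilted vectors}\label{ss:tilt}

Powers of positive operators are taken on their supports. The \emph{tilted vector} of
$\sA$ is
\begin{equation}
u_\sA=u_\sA(\ph)=\rho_\sA^{\theta/2}\ph=u_{\sA^c},\qquad\text{so that}\quad
\|u_\sA\|^2=Z_\sA.
\end{equation}
We write $u_x$ when $\sA$ is the set of sites $\le x$.

\begin{lemma}\label{l:tails}
Let $\sL,\sR$ be disjoint sets such that the remaining sites have total dimension $d$. Let
$\langle\cdot\rangle$ be the expectation for the joint law of the commuting operators
$X=-\log\rho_\sL$ and $Y=-\log\rho_\sR$ in the state $u_\sL/\|u_\sL\|$. Then
$\langle e^{\pm(Y-X)}\rangle\le d$.
\end{lemma}

\begin{proof}
Let $l_i,r_j$ be the non-zero eigenvalues of $\rho_\sL,\rho_\sR$. Write $\ph_{ikj}$ for
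the coordinates of $\ph$ in the eigenbases, where $k\le d$, and put
$w_{ij}=\sum_k|\ph_{ikj}|^2$. The matrix $\ph_{ikj}/\sqrt{r_j}$, with rows indexed by
$(i,k)$, has orthonormal columns, so its rows have norm at most $1$. Hence
$\sum_jw_{ij}/r_j\le d$, and likewise $\sum_iw_{ij}/l_i\le d$. The first bound gives
$\sum w_{ij}l_i^{1+\theta}/r_j\le dZ_\sL$. Since $\sum_iw_{ij}=r_j$, the second bound and
Jensen's inequality give
$\sum w_{ij}l_i^{\theta-1}r_j\le d^{1-\theta}Z_\sR\le dZ_\sL$.
\end{proof}

Since $u_\sR=e^{-\theta(Y-X)/2}u_\sL$, it follows that
\begin{equation}\label{e:taylor}
\begin{aligned}
Z_\sR/Z_\sL&=1-\theta\langle Y-X\rangle+O_d(\theta^2),\\
\|u_\sR-u_\sL\|^2/Z_\sL&=\tfrac14\theta^2\langle(Y-X)^2\rangle+O_d(\theta^3).
\end{aligned}
\end{equation}
In particular, adding one site to $\sA$ moves $u_\sA$ by at most $C\theta Z_\sA^{1/2}$.

\subsection{The heat equation}\label{ss:heat}

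Given a cut $x$, let $\sa=\{x\}$ and $\sbb=\{x+1\}$, and let $\sL,\sR$ be the sets of
sites to their left and right. Define
\begin{equation}
\Delta_x=Z_\sL+Z_\sR-Z_{\sL\sa}-Z_{\sL\sbb},\qquad
\zeta_x=u_\sL+u_\sR-u_{\sL\sa}-u_{\sL\sbb}.
\end{equation}
For a unit vector, $\Delta_x/\theta$ tends to a conditional mutual information as
$\theta\downarrow0$, and this is non-negative by strong subadditivity. We need the next
order, with constants that do not depend on the dimensions of $\sL$ and $\sR$. The proof
is in Appendix~\ref{s:two}.

\begin{lemma}\label{l:two}
If $Z_\sL=1$, then
\begin{equation}\label{e:two}
\Delta_x\ge\|u_\sL-u_\sR\|^2-\|u_{\sL\sa}-u_{\sL\sbb}\|^2
+c\,\theta^{-2}\|\zeta_x\|^3-C\theta^{5/2}.
\end{equation}
In particular, $\Delta_x\ge c\,\theta^{-2}\|\zeta_x\|^3-C\theta^2$.
\end{lemma}

Put $\ph_s=U_s\ph$, and suppose that $x$ carries a gate $g$ in layer $s$. This layer does
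not change $Z_{x\pm1}$, and replacing $g$ by $Fg$ exchanges $Z_{\sL\sa}(\ph_s)$ and
$Z_{\sL\sbb}(\ph_s)$. So (G1) gives
\begin{equation}\label{e:heat}
\E Z_x(\ph_s)=\tfrac12\E\big[Z_{x-1}(\ph_{s-1})+Z_{x+1}(\ph_{s-1})-\Delta_x(\ph_s)\big].
\end{equation}
If $x$ carries no gate, then $Z_x$ does not change. Iterating and using
Lemma~\ref{l:two}, we find that, for every $\ph$ that is independent of the gates,
\begin{equation}\label{e:nonexp}
\E Z_x(U_\sigma\ph)\le e^{C\theta^2\sigma}\max_{|y-x|\le\sigma}\E Z_y(\ph).
\end{equation}
The exponent here is $\theta^2\sigma$, against $\theta\sigma$ in \eqref{e:crude}.

\subsection{Schur--Weyl duality}\label{ss:SW}

We have $(\C^q)^{\otimes n}=\bigoplus_\lambda\mathcal W_\lambda\otimes\cM_\lambda$. The
sum is over the partitions $\lambda$ of $n$ with at most $q$ rows, and
$\mathcal W_\lambda$, $\cM_\lambda$ are irreducible for $U(q)$ and for the symmetric
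group, respectively. Let $\Pi_\lambda$ be the projection onto the summand $\lambda$, and
put $m_\lambda=\dim\cM_\lambda$ and $\bar\lambda=\lambda/n$. The number of summands and
$\dim\mathcal W_\lambda$ are both at most $(n+1)^{q^2}$. Moreover \cite{KW,CM}, for every
density matrix $D$ with decreasingly ordered spectrum $r$,
\begin{equation}\label{e:KW}
\begin{gathered}
(n+1)^{-C}e^{nH(\bar\lambda)}\le m_\lambda\le e^{nH(\bar\lambda)},\\
\Tr\Pi_\lambda D^{\otimes n}\le(n+1)^{q^2}e^{-n\,\mathrm{KL}(\bar\lambda\|r)},
\end{gathered}
\end{equation}
where $H$ is the Shannon entropy and $\mathrm{KL}$ the relative entropy.

The largest eigenvalue of $\cN_I(\omega)$ on the summand $\lambda$ is $\lambda_1$, for
every $\omega$. Thus $Q_I(\beta)=\sum_{\lambda_1\le\beta|I|}\Pi_\lambda$. Averaging over a
uniform $\omega$ and applying Schur's lemma, we get
\begin{equation}\label{e:schur}
1-Q_I(\beta)\le(|I|+1)^{q^2}\int\1\{\cN_I(\omega)>\beta|I|\}\,d\omega.
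\end{equation}

\section{Proof of Theorem~\ref{t:renorm}: Renormalisation}\label{s:renorm}

In Section~\ref{ss:interp} we show how to lower the R\'enyi index in an estimate that
involves several cuts. In Section~\ref{ss:sprinkle} we show that polarised intervals
remain rare, at the price of a small increase of $\beta$. These two tools give the
recursion of Section~\ref{ss:rec}, from which we conclude in Section~\ref{ss:concl}.

\subsection{Lowering the index}\label{ss:interp}

\begin{lemma}\label{l:interp}
Let $J$ be a finite set of cuts and $\kappa,\Lambda>0$. Let $T$ be a random operator such
that, for all $\ph$,
\[
\E\|T\ph\|^2\le\kappa\|\ph\|^2,\qquad
\E Z_x^\theta(T\ph)\le\Lambda\max_{y\in J}Z^\theta_y(\ph).
\]
Then, for $0<\theta'\le\theta/2$ and all $\ph$,
\begin{equation}
\E Z_x^{\theta'}(T\ph)\le\frac{C|J|^2}{\theta'}\,
\kappa^{1-\theta'/\theta}\Lambda^{\theta'/\theta}\max_{y\in J}Z_y^{\theta'}(\ph).
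\end{equation}
\end{lemma}

\begin{proof}
Write $J=\{y_1<\dots<y_k\}$ and $\rho_y=\rho_y(\ph)$. For $h>0$, let
$P_j=\1\{\rho_{y_j}\le h\}$, and let $\tilde P_j$ be the corresponding spectral projection
of the reduced operator on the sites $>y_j$. Then $P_j\ph=\tilde P_j\ph$, and $P_i$
commutes with $\tilde P_j$ for $i\le j$. Hence, for every $j$,
\[
\ph^h:=P_1\cdots P_k\ph=(P_1\cdots P_{j-1})(\tilde P_k\cdots\tilde P_{j+1})P_j\ph .
\]
The two brackets are contractions on the two sides of $y_j$. This and a telescoping sum
give
\[
Z_y^\theta(\ph^h)\le\Tr\rho_y^{1+\theta}\1\{\rho_y\le h\}\quad(y\in J),\qquad
\|\ph-\ph^h\|^2\le k\sum_{y\in J}\Tr\rho_y\1\{\rho_y>h\}.
\]
Let $n(\chi,t)$ be the number of eigenvalues of $\rho_x(\chi)$ that exceed $t$. It is at
most $\|\chi\|^2/t$ and at most $Z_x^\theta(\chi)/t^{1+\theta}$. Weyl's inequality for
singular values gives $n(\chi+\chi',4t)\le n(\chi,t)+n(\chi',t)$. Taking $h=bt$, we obtain
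\[
\E\,n(T\ph,4t)\le\sum_{y\in J}\Big[\frac{\kappa k}{t}\Tr\rho_y\1\{\rho_y>bt\}
+\frac{\Lambda}{t^{1+\theta}}\Tr\rho_y^{1+\theta}\1\{\rho_y\le bt\}\Big].
\]
Since $Z_x^{\theta'}(\chi)\le C\int_0^\infty t^{\theta'}n(\chi,4t)\,dt$, integration yields
\[
\E Z_x^{\theta'}(T\ph)\le C\Big[\frac{\kappa k\,b^{-\theta'}}{\theta'}
+\frac{\Lambda\, b^{\theta-\theta'}}{\theta-\theta'}\Big]\sum_{y\in J}Z_y^{\theta'}(\ph).
\]
Now choose $b=(\kappa/\Lambda)^{1/\theta}$.
\end{proof}

\subsection{Sprinkling}\label{ss:sprinkle}

\begin{lemma}\label{l:sprinkle}
Let $\beta,\eps>0$ with $\beta+\eps\le1$, let $\sigma\ge C(\ell/\eps)^2$, and let $I$ be
an interval of $m$ sites. Let $\Pi=\Pi(\ell,\beta;x,r)$, where $[x-r,x+r]$ contains all
sites within distance $\sigma$ of $I$. Then, for all $\ph$,
\begin{equation}
\E\|(1-Q_I(\beta+\eps))U_\sigma\Pi\ph\|^2\le\kappa_m\|\ph\|^2,\qquad
\kappa_m:=(m+1)^{q^2}e^{-\eps^2m/4}.
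\end{equation}
\end{lemma}

\begin{proof}
Fix $\omega$, and put $P=|\omega\rangle\langle\omega|$ and $b=\eps/2$. Then
\[
\1\{\cN_I(\omega)>(\beta+\eps)m\}\le(1+b)^{-(\beta+\eps)m}O,\qquad
O=\prod_{y\in I}(1+bP_y).
\]
We use the correlation inequality for symmetric exclusion \cite[Chapter VIII]{Li} in the
following form. If $P\ge0$, $b_1,b_2\ge0$ and $\bar b=(b_1+b_2)/2$, then (G3) and
$b_1b_2\le\bar b^2$ give
\[
\E\,g^*\big[(1+b_1P)\otimes(1+b_2P)\big]g\le(1+\bar b\Psi(P))\otimes(1+\bar b\Psi(P)).
\]
Applying this layer by layer, we get $\E[U_\sigma^*OU_\sigma]\le\exp(\sum_yb_yP'_y)$. Here
$P'=\Psi^\sigma(P)$ is a density matrix and $b_y=b\sum_{z\in I}k(z,y)$, where $k(z,\cdot)$
is obtained from a unit mass at $z$ by averaging over the pairs of each layer. This is a
binomial law spread over pairs of sites. It is supported within distance $\sigma$ of $z$,
unimodal, and bounded by $C/\sqrt\sigma$.

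Let $B$ range over the intervals of length $\ell$ that define $\Pi$, and put
$b_B=\max_{y\in B}b_y$. Then
\[
\ell\sum_Bb_B\le\sum_yb_y+\ell\sum_y|b_{y+1}-b_y|\le bm(1+C\ell/\sqrt\sigma)
\le bm(1+\eps/4).
\]
The operator $\sum_{y\in B}P'_y$ is a convex combination of operators $\cN_B(\omega')$. So
it commutes with $Q_B(\beta)$, and is at most $\beta\ell$ on its range. Consequently
$\Pi\,\E[U_\sigma^*OU_\sigma]\,\Pi\le\exp(\beta bm(1+\eps/4))$. Finally,
$\beta b(1+\eps/4)-(\beta+\eps)\log(1+b)\le-\eps^2/4$, and \eqref{e:schur} completes the
proof.
\end{proof}

\begin{corollary}\label{c:rare}
Let $\tilde\Pi$ be a product of at most $k$ projections $Q_I(\beta+\eps)$ over disjoint
intervals of length $m$, each of which satisfies the hypotheses of
Lemma~\ref{l:sprinkle}. If $\theta(\ell+m)\le1$ and $2\theta\le\theta_\star$, then, for
all $y$ and $\ph$,
\begin{equation}
\E Z_y^\theta\big((1-\tilde\Pi)U_\sigma\Pi\ph\big)
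\le\frac{C\sigma^2}{\theta}\,(k\kappa_m)^{1/2}e^{C\theta^2\sigma}
\max_{|z-y|\le\sigma}Z_z^\theta(\ph).
\end{equation}
\end{corollary}

\begin{proof}
Put $T=(1-\tilde\Pi)U_\sigma\Pi$. A union bound for commuting projections gives
$\E\|T\ph\|^2\le k\kappa_m\|\ph\|^2$. By \eqref{e:triangle}, \eqref{e:crude} and
\eqref{e:nonexp}, the second hypothesis of Lemma~\ref{l:interp} holds at index $2\theta$
with $\Lambda=Ce^{C\theta^2\sigma}$. Apply that lemma.
\end{proof}

\subsection{The recursion}\label{ss:rec}

For $L\ge L_0$, put $\theta(L)=L_0^{9/20}L^{-9/10}$. Note that
$L^{-9/10}\le\theta(L)\le L^{-9/20}$.

\begin{lemma}\label{l:rec}
Let $L_0$ be large, depending on $\gamma_0$. Let $L\ge L_0$, $\eps=L^{-1/100}$,
$\gamma\in[\gamma_0/2,1]$ and $\beta\in(\eps,1)$. Then, for all integers
$L'\in[L^{1.02},L^{1.05}]$,
\begin{equation}
\mathcal G(L,\theta(L),\beta,\gamma)\quad\Longrightarrow\quad
\mathcal G(L',\theta(L'),\beta-\eps,\gamma-\eps).
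\end{equation}
\end{lemma}

\begin{proof}
Write $\theta=\theta(L)$, $\theta'=\theta(L')$, $\ell=\lfloor L^{1/5}\rfloor$,
$\ell'=\lfloor L'^{1/5}\rfloor$ and
\[
a=L^{1/10}\theta'/\theta=L/L'^{9/10}\in[L^{0.055},L^{0.082}].
\]
Then $\theta'\le\theta/2$, $\theta'^2L\le a$ and $\theta'^2L'\le L'^{1/10}\le L^{0.105}$.
Below, $Z$ has index $\theta'$. Normalise $\ph$ by $\max_{|y-x|\le L'}Z_y(\ph)=1$, and put
\[
\Pi'=\Pi(\ell',\beta-\eps;x,2L'),\qquad\ph_s=U_s\Pi'\ph,\qquad
M(s)=\max_{|y-x|\le L'-s}\E Z_y(\ph_s).
\]
We have $M(0)\le C$ by \eqref{e:crude}. By \eqref{e:nonexp}, $M$ grows by at most a factor
$e^{Ca}$ during any $L$ layers.

Let $L\le s\le L'-L$ and $|y-x|\le L'-s-L$. With $\Pi^y=\Pi(\ell,\beta;y,2L)$, split
\[
\ph_{s+L}=U_{s,s+L}\Pi^y\ph_s+U_{s,s+L}(1-\Pi^y)\ph_s.
\]
For the first term we condition on $\ph_s$ and apply the hypothesis together with
Lemma~\ref{l:interp}, where $\kappa=1$. This gives
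\[
\E Z_y(U_{s,s+L}\Pi^y\ph_s)\le\frac{CL^2}{\theta'}e^{-\gamma a}(2L+1)M(s).
\]
For the second term we use \eqref{e:nonexp} and then Corollary~\ref{c:rare}. The latter
applies because $s\ge L\ge C(\ell'/\eps)^2$, and because all sites within distance $s$ of
the intervals in $\Pi^y$ lie within distance $L'+L+\ell$ of $x$. The cuts that appear at
time $0$ lie within distance $L'$ of $x$. Since $\eps^2\ell\ge\frac12L^{0.18}$, we get
\[
\E Z_y(U_{s,s+L}(1-\Pi^y)\ph_s)\le L^C\exp\big(Ca+CL^{0.105}-\eps^2\ell/8\big)
\le\tfrac18e^{-L^{1/6}}.
\]
Therefore, by \eqref{e:triangle},
\begin{equation}\label{e:step}
M(s+L)\le L^6e^{-\gamma a}M(s)+e^{-L^{1/6}}.
\end{equation}

Put $j=\lfloor L'/L\rfloor$ and apply \eqref{e:step} for $s=L,\dots,(j-1)L$. Since
$L^6e^{-\gamma a}\le1$ and $(j-1)a\ge L'^{1/10}-2a$,
\[
M(L')\le\exp\big(-\gamma L'^{1/10}+Ca+6j\log L\big)+je^{Ca-L^{1/6}}.
\]
Now $a\le L^{-0.02}L'^{1/10}$ and $j\log L\le L^{-0.05}L'^{1/10}$, and the last term is at
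most $\exp(-2L'^{1/10})$. Hence $M(L')\le\exp(-(\gamma-\eps)L'^{1/10})$.
\end{proof}

\subsection{Conclusion}\label{ss:concl}

\begin{proof}[Proof of Theorem~\ref{t:renorm}]
Put $L_{k+1}=\lceil L_k^{1.02}\rceil$. Take $L_\star$ so large that Lemma~\ref{l:rec}
applies, that $L_{k+2}\le L_k^{1.05}$, and that
$\sum_kL_k^{-1/100}\le\min(\beta_0-\beta,\gamma_0/2)$. Every $t\ge L_1$ lies in some
$[L_{k+1},L_{k+2}]$. Applying the lemma along $L_0,\dots,L_k,t$, we obtain
$\mathcal G(t,\theta,\beta',\gamma_0/2)$ with $\theta=\theta(t)$ and some $\beta'\ge\beta$.

Let $\Pi=\Pi(\lfloor t^{1/5}\rfloor,\beta';0,2t)$. By \eqref{e:schur} and
Definition~\ref{d:np}, $\E\|(1-\Pi)\psi_0\|^2\le e^{-t^{1/6}}$ for large $t$. Also,
$Z_y(\chi)\le\|\chi\|^2$ whenever $\|\chi\|\le1$. So, for large $t$,
\[
\E Z_0^\theta(\psi_t)\le8e^{-\gamma_0t^{1/10}/2}+8e^{-t^{1/6}}\le e^{-\gamma_0t^{1/10}/3}.
\]
Put $v=\gamma_0L_0^{-9/20}/12$, so that $2\theta vt=\gamma_0t^{1/10}/6$. By Markov's
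inequality, $Z_0^\theta(\psi_t)\le e^{-2\theta vt}$ with probability at least
$1-e^{-2\theta vt}$. On this event $S_{1+\theta}(t)\ge2vt$. As $S_\alpha$ is
non-increasing in $\alpha$, this gives (a) and (b). If $\chi$ has Schmidt rank
$D\le e^{vt}$, then $|\langle\chi,\psi_t\rangle|^2$ is at most the sum of the $D$ largest
eigenvalues of $\rho_0(\psi_t)$. By H\"older's inequality this sum is at most
$(D^\theta Z_0^\theta(\psi_t))^{1/(1+\theta)}\le e^{-\theta vt/2}$, which gives (c).
\end{proof}

\section{Proof of Theorem~\ref{t:trigger}: Triggering}\label{s:trigger}

In Section~\ref{ss:flat} we show that a flat, non-polarised stretch makes some $\Delta_z$
of order $\theta$. In Section~\ref{ss:block} we deduce that $Z_x$ decays at rate
$\theta^2$ over a bounded time, up to an error from polarised intervals. That error is
removed in Section~\ref{ss:base}.

\subsection{Flat stretches}\label{ss:flat}

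Fix $\beta\in(0,1)$. For an even $n$ and a cut $y$, let $I=(y,y+n]$ and
$R_y=1-Q_I(\beta)$. Let $\sA,\sB$ be the two halves of $I$, and $\sL,\sR$ the sets of
sites to the left and right of $I$. Let $\mathcal V_n$ be the compact group generated by
the partial swaps of neighbouring sites of $I$. We say that $\ph\ne0$ is
\emph{$c_0$-flat at $y$} when
\begin{equation}\label{e:flat}
\|u_y-u_{y+n}\|^2\le c_0^2\theta^2n^2Z_y(\ph)\qquad\text{and}\qquad
Z_y(R_y\ph)\le c_0Z_y(\ph).
\end{equation}
The following lemma is proved in Appendix~\ref{s:flat}.

\begin{lemma}\label{l:flat}
There are $c_0,\delta>0$, depending on $q$ and $\beta$, such that the following holds for
every large even $n$ and all $\theta$ small enough depending on $n$. If $\ph$ is
$c_0$-flat at $y$ and $Z_y(\ph)=1$, then for some $V\in\mathcal V_n$
\begin{equation}\label{e:gainV}
(Z_\sL+Z_\sR-Z_{\sL\sA}-Z_{\sL\sB})(V\ph)\ge\delta\theta n.
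\end{equation}
\end{lemma}

The circuit realises such a $V$ approximately with positive probability.

\begin{lemma}\label{l:look}
For every large even $n$ there are $\tau_1$ and $\eta>0$ such that the following holds for
small $\theta$. If $\ph$ is $c_0$-flat at $y$, then there are $1\le s\le\tau_1$ and a cut
$z\in(y,y+n)$ carrying a gate in layer $s$ such that
$\P\big(\Delta_z(U_s\ph)\ge\eta\theta Z_y(\ph)\big)\ge\eta$.
\end{lemma}

\begin{proof}
Let $Z_y(\ph)=1$. By compactness and Lemma~\ref{l:norms}(ii), we may take $V$ in
\eqref{e:gainV} from a fixed finite set of finite products of partial swaps, at the cost
of replacing $\delta$ by $\delta/2$. The left-hand side of \eqref{e:gainV} telescopes into
\[
\sum_{i\in\sA}\sum_{j\in\sB}
\big(Z_{\mathsf S}+Z_{\mathsf S\cup\{i,j\}}-Z_{\mathsf S\cup\{i\}}-Z_{\mathsf S\cup\{j\}}\big),
\qquad\mathsf S=\sL\cup\sA_{<i}\cup\sB_{<j}.
\]
One of these $n^2/4$ terms is at least $2\delta\theta/n$. Permute the sites of $I$ so that
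$\mathsf S\cap I$, $i$, $j$ come first, in this order. We obtain
$\Delta_z(W\ph)\ge2\delta\theta/n$ for a cut $z$ inside $I$, where $W$ again belongs to a
fixed finite set of products of partial swaps.

After padding with identity gates, $W$ is a brickwork circuit of bounded depth $s$, and we
may arrange that $z$ carries a gate in layer $s$. The value of $\Delta_z(U_s\ph)$ depends
only on the gates in the backward light cone of the sites $z,z+1$. By (G2), with
probability bounded below, all these gates are as close as we wish to the corresponding
gates of $W$. Lemma~\ref{l:norms}(ii) then gives $\Delta_z(U_s\ph)\ge\delta\theta/n$.
\end{proof}

\subsection{Decay over a bounded time}\label{ss:block}

\begin{proposition}\label{p:block}
There are $c_1,C_1>0$, depending only on $q$ and $\beta$, with the following property. For
every large even $n$ there is an even $\tau$ such that, for small $\theta$, every cut $x$
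carrying a gate in layer $\tau$ and every $\ph$,
\begin{equation}\label{e:block}
\E Z_x(\ph_\tau)\le\sum_y\pi_0(y)Z_y(\ph)-c_1\theta^2\tau Z_x(\ph)
+C_1\theta^2\tau\sum_{s,y}w(s,y)\,\E Z_y(R_y\ph_s).
\end{equation}
Here $\ph_s=U_s\ph$, $\pi_s$ is the law of a simple random walk from $x$ after $\tau-s$
steps, and $w$ is a probability vector on $\{0\le s\le\tau,\ |y-x|\le\tau\}$ that does not
depend on $\ph$.
\end{proposition}

\begin{proof}
Let $\tau$ be a multiple of $n^2$ with $\tau\ge\max(32,4\tau_1+8n)$, and normalise
$Z_x(\ph)=1$. In this proof $c,C$ depend only on $q$ and $\beta$. The symbol $o(\cdot)$
refers to $\theta\downarrow0$ with $n,\tau$ fixed, uniformly in $\ph$. By
Lemma~\ref{l:norms}(iii) and \eqref{e:crude}, all the $Z_y(\ph_s)$ below equal $1+o(1)$.
By \eqref{e:heat},
\begin{equation}\label{e:duhamel}
\E Z_x(\ph_\tau)=\sum_y\pi_0(y)Z_y(\ph)-\tfrac12\mathcal D,\qquad
\mathcal D=\sum_{s=1}^\tau\sum_y\pi_s(y)\,\E\Delta_y(\ph_s).
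\end{equation}
Call the set of $(s,y)$ with $s\ge1$ and $\pi_s(y)>0$ the \emph{cone}.

If $\E\Delta_y(\ph_s)\ge\theta^{3/2}$ at some point of the cone, then Lemma~\ref{l:two}
gives $\mathcal D\ge2^{-\tau}\theta^{3/2}-C\theta^2\tau\ge\theta^2\tau$, and we are done.
So assume that there is no such point. Then Lemma~\ref{l:two} and Markov's inequality
give, throughout the cone,
\begin{equation}\label{e:small}
\E\|\zeta_y(\ph_s)\|=o(\theta),\qquad\P\big(\Delta_y(\ph_s)\ge\eta\theta/2\big)=o(1).
\end{equation}

\smallskip\noindent\emph{Step 1: a linear equation for the tilted vectors.}
Put $v_y(s)=U_s^*u_y(\ph_s)$. This vector does not change in a layer in which $y$ carries
no gate. For $(s,y)$ in the cone, let
\[
\nabla=v_{y+1}(s-1)-v_{y-1}(s-1),\qquad
d=\tfrac12U_s^*(u_{\sL\sa}-u_{\sL\sbb})(\ph_s),\qquad\zeta=U_s^*\zeta_y(\ph_s),
\]
in the notation of Section~\ref{ss:heat} at the cut $y$. These vectors have norm at most
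$C\theta$, and
\begin{equation}\label{e:EW}
v_y(s)=\tfrac12\big[v_{y-1}(s-1)+v_{y+1}(s-1)\big]+d-\tfrac12\zeta.
\end{equation}
Given the earlier layers, $d$ depends only on the gate $g$ at $(s,y)$, and it changes sign
when $g$ is replaced by $Fg$. So the vectors $d$ at different points are orthogonal
martingale differences. Moreover, \eqref{e:two} gives
\begin{equation}\label{e:Dlow}
\Delta_y(\ph_s)\ge\|\nabla\|^2-4\|d\|^2-C\theta^{5/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: the noise is paid for by the gradient.}
Let $s_0<\tau$ be a multiple of $n^2$, put $s_1=s_0+n^2$, and let $(s_1,z)$ be in the
cone. Let $\pi'_s$ be the law of a simple random walk from $z$ after $s_1-s$ steps. Put
\[
\bar v=\sum_y\pi'_{s_0}(y)v_y(s_0),\qquad
W(s)=\sum_y\pi'_s(y)\|v_y(s)-\bar v\|^2.
\]
The parallelogram law, \eqref{e:small} and \eqref{e:EW} give, for $s_0<s\le s_1$,
\[
\E W(s-1)-\E W(s)=\sum_y\pi'_s(y)\,\E\big[\tfrac14\|\nabla\|^2-\|d\|^2\big]+o(\theta^2).
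\]
By \eqref{e:EW} we also have $v_z(s_1)-\bar v=\sum_{s,y}\pi'_s(y)(d-\frac12\zeta)$, where
$s_0<s\le s_1$. Since $\sum_{s,y}\pi'_s(y)^2\le Cn$, this shows that
$\E W(s_1)\le C\theta^2n+o(\theta^2)$. Summing over $s$ and using \eqref{e:Dlow}, we get
\begin{equation}\label{e:sub}
\sum_{s_0<s\le s_1}\sum_y\pi'_s(y)\,\E\Delta_y(\ph_s)
\ge4\E W(s_0)-C\theta^2n-o(\theta^2).
\end{equation}

\smallskip\noindent\emph{Step 3: the gradient is large.}
Let $Y_z=\{z,z+2,\dots,z+n-2\}$. Since $\pi'_{s_0}\ge c/n$ on $Y_z\cup(Y_z+n)$,
\[
W(s_0)\ge\frac cn\sum_{y\in Y_z}\|(u_y-u_{y+n})(\ph_{s_0})\|^2.
\]
Suppose that $s_0\le\tau/2$ and $|z-x|\le\tau/4$, and let $y\in Y_z$. By the choice of
$\tau$, every gate that Lemma~\ref{l:look} can provide, when applied at time $s_0$ and cut
$y$, lies in the cone. Comparing that lemma with \eqref{e:small}, we see that $\ph_{s_0}$
is $c_0$-flat at $y$ with probability $o(1)$. The second inequality in \eqref{e:flat}
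fails with probability at most $2c_0^{-1}\E Z_y(R_y\ph_{s_0})$. Outside these two events,
the first inequality fails. Hence
\begin{equation}\label{e:Wlow}
\E W(s_0)\ge c\,\theta^2n^2\Big(1-o(1)-\frac{C}{|Y_z|}\sum_{y\in Y_z}
\E Z_y(R_y\ph_{s_0})\Big).
\end{equation}

\smallskip
The quantity $\mathcal D$ is the sum over $(s_0,z)$ of the left-hand side of
\eqref{e:sub}, with weights $\pi_{s_1}(z)$. The total weight is $\tau/n^2$. By Chebyshev's
inequality, the pairs covered by Step 3 have weight at least $\tau/(4n^2)$. We use
\eqref{e:Wlow} for these pairs and $W\ge0$ for the others, and obtain
\[
\mathcal D\ge c\,\theta^2\tau-C\theta^2\tau\sum_{s,y}w(s,y)\,\E Z_y(R_y\ph_s)
-C\theta^2\tau/n-o(\theta^2)
\]
for a suitable $w$. For large $n$ and small $\theta$, the first term absorbs the last two,
and \eqref{e:block} follows from \eqref{e:duhamel}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:trigger}}\label{ss:base}

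\begin{proof}
Put $\eps=(1-\beta_0)/3$ and take $\beta=\beta_0+2\eps$ in Proposition~\ref{p:block}. We
fix $n$, and with it $\tau$, below. After that $L$ is taken large. Let
\[
\theta=L^{-9/20},\qquad\ell=\lfloor L^{1/5}\rfloor,\qquad\sigma=\lfloor L^{21/50}\rfloor.
\]
Then $\theta^2L=L^{1/10}$, $\sigma\ge C(\ell/\eps)^2$ and $\theta(\sigma+2\ell+n)\le1$.
Normalise $\max_{|y-x|\le L}Z_y(\ph)=1$, and put $\Pi=\Pi(\ell,\beta_0;x,2L)$ and
$\ph_s=U_s\Pi\ph$.

We first bound the error term in \eqref{e:block}. Let $2\sigma\le s\le L$ and
$|y-x|\le L-s+\tau$. With $\Pi'=\Pi(\ell,\beta_0+\eps;y,\sigma+n)$, split
\[
R_y\ph_s=R_yU_{s-\sigma,s}\Pi'\ph_{s-\sigma}+R_yU_{s-\sigma,s}(1-\Pi')\ph_{s-\sigma}.
\]
By Lemma~\ref{l:norms}(i)--(ii), Lemma~\ref{l:sprinkle} and \eqref{e:crude}, the first
term satisfies
\[
\E Z_y(R_yU_{s-\sigma,s}\Pi'\ph_{s-\sigma})\le C\kappa_n\E Z_y(\ph_{s-\sigma})
\le C\kappa_n\E Z_y(\ph_s),
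\]
with $C$ independent of $n$. For the second term, the mean of $Z_y$ is at most
$C\,\E Z_y((1-\Pi')U_{s-\sigma}\Pi\ph)$. By Corollary~\ref{c:rare}, this is at most
$L^C\exp(CL^{1/10}-\eps^2\ell/8)$. Thus
\begin{equation}\label{e:err}
\E Z_y(R_y\ph_s)\le C_2\kappa_n\E Z_y(\ph_s)+e^{-L^{1/6}},
\end{equation}
with $C_2$ independent of $n$. Since $\kappa_n\to0$, we can fix a large even $n$ with
$C_1C_2\kappa_n\le c_1/4$.

Let $M(s)$ be the maximum of $\E Z_y(\ph_s)$ over the cuts $y$ with $|y-x|\le L-s$ that
carry a gate in layer $s$. Apply Proposition~\ref{p:block} conditionally on $\ph_s$, and
insert \eqref{e:err}. For large $L$, all the values of $Z$ within one block of duration
$\tau$ agree up to a factor $2$. We obtain
\[
M(s+\tau)\le(1-c_1\theta^2\tau/4)M(s)+e^{-L^{1/6}},\qquad2\sigma\le s\le L-\tau.
\]
Also $M(2\sigma)\le C$ by \eqref{e:crude} and \eqref{e:nonexp}. Iterate up to a time in
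$[L-\tau,L)$, and use \eqref{e:crude} and Lemma~\ref{l:norms}(iii) for the remaining
layers. This gives
\[
\E Z_x(\ph_L)\le C\exp\big(-\tfrac14c_1\theta^2(L-2\sigma-\tau)\big)+CLe^{-L^{1/6}}
\le e^{-\gamma_0L^{1/10}}
\]
for large $L$, where $\gamma_0=\min(1,c_1/5)$.
\end{proof}

\appendix

\section{The two-site inequality}\label{s:two}

\begin{proof}[Proof of Lemma~\ref{l:two}]
The vector-valued functions
\[
f_1(z)=\rho_{\sL\sa}^z\rho_\sR^{\theta/2-z}\ph,\qquad
f_2(z)=\rho_{\sa\sR}^z\rho_\sL^{\theta/2-z}\ph
\]
are entire and bounded on vertical strips. Their values at $0$ are $u_\sR,u_\sL$, and
their values at $\theta/2$ are $u_{\sL\sa},u_{\sL\sbb}$. By Lemma~\ref{l:tails}, their
first three derivatives are bounded by $C$ on $|\mathrm{Re}\,z|\le1/4$. Consider the
harmonic function
\[
G(z)=Z_\sL+Z_\sR-2\,\mathrm{Re}\,\langle f_1(\bar z),f_2(z)\rangle.
\]
It satisfies
\begin{equation}\label{e:Gvals}
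G(\theta/2)=\Delta_x+\|u_{\sL\sa}-u_{\sL\sbb}\|^2,\qquad G(it)=\|D(t)\|^2,
\end{equation}
where $D(t)=f_1(-it)-f_2(it)$.

We claim that $G\ge0$ on the line $\mathrm{Re}\,z=1/2$. This is the inequality of
\cite{LKH}; we include a proof because our operators need not be invertible. Operators on
disjoint sets commute, so $\langle f_1(\bar z),f_2(z)\rangle=\langle u_\sR,ST u_\sL\rangle$
with $S=\rho_{\sL\sa}^z\rho_\sL^{-z}$ and $T=\rho_\sR^{-z}\rho_{\sa\sR}^z$. On this line,
$\Tr_\sa S^*S\le1$ and $\Tr_\sa TT^*\le1$. Expand in a basis of $\sa$. The entries
$S_{ij}$ act on $\sL$ and the entries $T_{jk}$ act on $\sR$. Hence, for any vectors
$\chi,\chi'$,
\[
|\langle\chi',ST\chi\rangle|
=\Big|\sum_{i,j,k}\langle T_{jk}^*\chi'_i,S_{ij}\chi_k\rangle\Big|
\le\|\chi'\|\,\|\chi\|
\]
by the Cauchy--Schwarz inequality. This proves the claim.

The Poisson formula for the strip $0\le\mathrm{Re}\,z\le1/2$ now gives
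\begin{equation}\label{e:poisson}
G(\theta/2)\ge\int_{\mathbb R}k(t)\big(\|D_e(t)\|^2+\|D_o(t)\|^2\big)dt,\qquad
k(t)=\frac{\sin\pi\theta}{\cosh2\pi t-\cos\pi\theta},
\end{equation}
where $D_e,D_o$ are the even and odd parts of $D$. The kernel $k$ has mass $1-\theta$. It
satisfies $k(t)\le C\theta/t^2$ for all $t$, and $k(t)\ge c\theta/t^2$ for
$\theta\le|t|\le1$.

We have $\|D(0)\|=\|u_\sL-u_\sR\|\le C\theta$ and $\|D_e(t)-D(0)\|\le Ct^2$. So
$\|D_e(t)\|^2\ge\|D(0)\|^2-C\theta t^2$. Integrating over $|t|\le\sqrt\theta$, we get
\begin{equation}\label{e:even}
\int k\|D_e\|^2\ge\|u_\sL-u_\sR\|^2-C\theta^{5/2}.
\end{equation}
Next put $b=\|\zeta_x\|/\theta\le C$. By Taylor's formula,
$\zeta_x=-\frac\theta2(f_1'(0)+f_2'(0))+O(\theta^2)$, so $\|D'(0)\|=2b+O(\theta)$. Also
$\|D_o(t)-tD'(0)\|\le C|t|^3$. If $b\ge C'\theta$ for a large constant $C'$, then
$\|D_o(t)\|\ge b|t|/2$ for $\theta\le|t|\le cb$, and hence
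$\int k\|D_o\|^2\ge c\theta b^3$. If $b<C'\theta$, then $\theta b^3\le C\theta^{5/2}$.
Together with \eqref{e:Gvals}--\eqref{e:even}, this proves \eqref{e:two}. The last
assertion of the lemma follows from $\|u_{\sL\sa}-u_{\sL\sbb}\|\le C\theta$.
\end{proof}

\section{Entangling a flat stretch}\label{s:flat}

We use Marin's theorem \cite[Th\'eor\`eme A]{Ma}. Let $\mathfrak g_n$ be the Lie
subalgebra of the complex group algebra of the symmetric group that is generated by the
transpositions, or equivalently by the adjacent ones. For $n\ge3$, the derived algebra of
$\mathfrak g_n$ is the direct product of the following factors: one copy of
$\mathfrak{sl}_{n-1}$, acting on the hook representations; a full
$\mathfrak{sl}(\cM_\lambda)$ for each pair of distinct conjugate non-hook partitions; and
an orthogonal or symplectic algebra for each self-conjugate non-hook partition.

If $n>q^2$, then a partition with at most $q$ rows has more than $q$ columns, so its
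conjugate does not occur in $(\C^q)^{\otimes n}$. Passing to skew-Hermitian elements, we
conclude that $\mathcal V_n$ contains the product of the groups $SU(\cM_\lambda)$ over all
non-hook $\lambda$ that occur. For $q=2$ see also \cite{KBLW}. Below, $V=(V_\lambda)$ is
Haar distributed on this product, with $V_\lambda=1$ for hooks.

\begin{proof}[Proof of Lemma~\ref{l:flat}]
Put $h=-\log\beta$ and $\delta=h/10$. Call $\lambda$ \emph{admissible} if
$\lambda_1\le\beta n$. Such a $\lambda$ has $H(\bar\lambda)\ge h$, and it is not a hook
when $n$ is large. Let $\xi=u_\sL$, which is a unit vector, and put
\[
X=-\log\rho_\sL(\ph),\qquad Y=-\log\rho_\sR(\ph),\qquad Y_V=-\log\rho_{\sB\sR}(V\ph).
\]
Note that $V$ does not change $\rho_\sL$ or $\rho_\sR$, and that $u_\sL(V\ph)=V\xi$. The
main task is to show that the following probability is small:
\[
\eta_0=\E\big\|\1\{Y_V-X\le\delta n\}V\xi\big\|^2.
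\]

\smallskip\noindent\emph{Step 1: truncation.}
By \eqref{e:flat} and \eqref{e:taylor}, $\|(Y-X)\xi\|\le3c_0n$ for small $\theta$.
H\"older's inequality at the cut $y$ gives
\[
\|R_y\xi\|^2=\langle\rho_\sL^\theta\ph,R_y\ph\rangle
\le Z_y(\ph)^{1-1/p}Z_y(R_y\ph)^{1/p}\le c_0^{1/4}.
\]
Let $f(s)=(1-|s|/\delta n)_+$ and $\xi'=f(Y-X)\xi$. Then
\begin{equation}\label{e:trunc}
\|\xi-Q_I(\beta)\xi'\|\le c_0^{1/8}+3c_0/\delta.
\end{equation}
An orthonormal basis of $\mathcal W_\lambda$ defines isometries
$J_{\lambda i}\colon\cM_\lambda\to(\C^q)^{\otimes n}$ with
$\sum_iJ_{\lambda i}J_{\lambda i}^*=\Pi_\lambda$ and
$VJ_{\lambda i}=J_{\lambda i}V_\lambda$. There are at most $n^C$ of them in total. We fix
an admissible $\lambda$ and one $J=J_{\lambda i}$, and show that
\begin{equation}\label{e:goal}
\E\big\|\1\{Y_V-X\le\delta n\}JV_\lambda J^*\xi'\big\|^2\le n^Ce^{-c n},
\end{equation}
where from now on $c$ may depend on $\beta$.

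Write $m=m_\lambda$. Let $T^\sA$ be the sum of the projections $\Pi_\mu$ on $\sA$ with
$H(\bar\mu)\le H(\bar\lambda)+h/2$. Define $T^\sB$ likewise, and put
$T=T^\sA\otimes T^\sB$. By \eqref{e:KW}, the rank $r$ of $T^\sA$ and of $T^\sB$ satisfies
\begin{equation}\label{e:rank}
r/m\le n^Ce^{-nh/4}.
\end{equation}
We have $\E\|(1-T)JV_\lambda J^*\xi'\|^2\le m^{-1}\Tr(1-T)JJ^*$. Since $T$ commutes with
$U(q)$, this trace does not depend on the unit vector of $\mathcal W_\lambda$ that defines
$J$. For the highest weight vector, $JJ^*\le e^{nH(\bar\lambda)}D^{\otimes n}$ with
$D=\mathrm{diag}(\bar\lambda)$. By \eqref{e:KW}, Pinsker's inequality and the uniform
continuity of $H$,
\begin{equation}\label{e:atyp}
\E\|(1-T)JV_\lambda J^*\xi'\|^2\le n^C\Tr(1-T)D^{\otimes n}\le n^Ce^{-cn}.
\end{equation}

\smallskip\noindent\emph{Step 2: a second moment.}
Put $\tilde J=TJ$, $\chi=\rho_\sL^{-1/2}\xi'$ and $\hat\chi=J^*\chi$. On the support of
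$\rho_\sL$ we have
$\1\{Y_V-X\le\delta n\}\le e^{\delta n}\rho_\sL^{-1}\otimes\rho_{\sB\sR}(V\ph)$. We also
expand $\ph=\sum_{\mu,j}J_{\mu j}J_{\mu j}^*\ph$ and apply the Cauchy--Schwarz inequality.
This gives
\begin{equation}\label{e:second}
\begin{aligned}
&\E\big\|\1\{Y_V-X\le\delta n\}\tilde JV_\lambda J^*\xi'\big\|^2\\
&\qquad\le n^Ce^{\delta n}\max_{\mu,j}\,\E\Tr\big[\rho_{\sB\sR}(\tilde JV_\lambda\hat\chi)\,
\rho_{\sB\sR}(J'V_\mu\hat\ph)\big],
\end{aligned}
\end{equation}
where $J'=J_{\mu j}$ and $\hat\ph=J'^*\ph$. Call the last expectation $\mathcal T$. Note
that $\tilde J\tilde J^*\le T$, so $\Tr_\sA\tilde J\tilde J^*\le r$.

If $\mu\ne\lambda$, then $V_\lambda$ and $V_\mu$ are independent. Averaging over
$V_\lambda$ gives
\[
\mathcal T\le(r/m)\,\mathcal T_1,\qquad
\mathcal T_1=\Tr[\rho_\sR(\hat\chi)\rho_\sR(\hat\ph)].
\]
Now let $\mu=\lambda$. Write $\mathbb S$, with a subscript, for the operator that
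exchanges two copies of a system. Put $\cM=\cM_\lambda$ and
$O=(\tilde J\otimes J')^*\,\mathbb S_\sB\,(\tilde J\otimes J')$. The average of $O$ under
conjugation by $V_\lambda\otimes V_\lambda$ is $a_1+a_2\mathbb S_{\cM}$, where $a_1,a_2$
are determined by
\[
\Tr O=\Tr\big[\Tr_\sA(\tilde J\tilde J^*)\Tr_\sA(J'J'^*)\big],\qquad
\Tr O\mathbb S_{\cM}=\|\Tr_\sB(\tilde JJ'^*)\|_2^2.
\]
Both traces lie in $[0,rm]$. For the second, use $\tilde J=T^\sB\tilde J$ and
$\|\tilde JJ'^*\|_2^2\le m$. Hence $|a_1|,|a_2|\le rm/(m^2-1)\le2r/m$, and
\[
\mathcal T\le(2r/m)(\mathcal T_1+\mathcal T_2),\qquad
\mathcal T_2=\Tr[\rho_{\cM\sR}(\hat\chi)\rho_{\cM\sR}(\hat\ph)].
\]

By the choice of $f$,
\[
\mathcal T_1\le\langle\chi,\rho_\sR\chi\rangle
=\langle\xi,f(Y-X)^2e^{X-Y}\xi\rangle\le e^{\delta n}.
\]
To bound $\mathcal T_2$, write $[\,\cdot\,]$ for a vector viewed as a matrix with rows
indexed by $\sL$, so that $\mathcal T_2=\|[\hat\chi][\hat\ph]^*\|_2^2$. The function $f$
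is the Fourier transform of a probability measure. So $\hat\chi$ is an average over $t$ of
the vectors $\rho_\sL^{it+(\theta-1)/2}J^*\rho_\sR^{-it}\ph$. Consequently
$[\hat\chi][\hat\ph]^*$ is an average of matrices
$\rho_\sL^{it+(\theta-1)/2}[\ph]\,K_t\,[\ph]^*$ with $\|K_t\|\le1$. Since
$\theta/p+1/p=1/2$, H\"older's inequality gives
\[
\mathcal T_2^{1/2}\le\big\|\rho_\sL^{(\theta-1)/2}[\ph]\big\|_{p/\theta}\,
\big\|[\ph]\big\|_p=Z_\sL^{1/2}=1.
\]
By \eqref{e:rank}, the right-hand side of \eqref{e:second} is therefore at most
$n^Ce^{2\delta n-nh/4}=n^Ce^{-nh/20}$. Together with \eqref{e:atyp}, this proves
\eqref{e:goal}.

\smallskip\noindent\emph{Step 3: conclusion.}
By \eqref{e:trunc} and \eqref{e:goal},
$\eta_0^{1/2}\le c_0^{1/8}+3c_0/\delta+n^Ce^{-cn}$. Choose $c_0\le\delta/12$ so small that
$\eta_0(\delta+\log q)\le\delta/8$ for large $n$.

Let $\mathbf E$ denote the average over $V$ and over the joint law of $(X,Y_V)$ in the
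state $V\xi$. Lemma~\ref{l:tails} gives $\mathbf Ee^{X-Y_V}\le q^{n/2}$. By Jensen's
inequality on the event $\{Y_V-X\le\delta n\}$, for large $n$,
\[
\mathbf E(Y_V-X)\ge(1-\eta_0)\delta n-\eta_0\log(q^{n/2}/\eta_0)\ge\tfrac34\delta n.
\]
So \eqref{e:taylor} yields
$\E Z_{\sL\sA}(V\ph)\le1-\frac34\delta\theta n+O_n(\theta^2)$. The argument is symmetric
in $\sA$ and $\sB$, so the same bound holds for $Z_{\sL\sB}$. Finally, $Z_\sL=1$ and
$Z_\sR\ge1-3c_0\theta n-O_n(\theta^2)$. The mean of the left-hand side of \eqref{e:gainV}
is thus at least $\frac54\delta\theta n-O_n(\theta^2)$, which proves the lemma.
\end{proof}

\end{document}
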